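\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\Stratum}{\Omega\mathcal{M}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PSL}{PSL}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\title[Algebraically primitive Teichm\"uller curves]
{New equations for algebraically primitive Teichm\"uller curves}
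\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two new constraints on algebraically primitive Teichm\"uller curves of arbitrary genus. The first is a system of multiplicative equations for the nodes of an irreducible cusp. The second expresses the Euler characteristic through the areas of the cylinders.

The equations bound the genus of a non-hyperelliptic curve in terms of the corank of an explicit linear system attached to the cusp. For each value of the corank there are therefore only finitely many such curves in all genera together.

We also find the equation of the Vorobets $(3,5,7)$-Teichm\"uller curve.
\end{abstract}

\maketitle

\section{Introduction}

A Teichm\"uller curve generated by a flat surface $(X,\omega)$ of genus $g$ is \emph{algebraically primitive} if its trace field $K$ has degree $g$. For $g\geq3$ the known examples are curves of regular polygons \cite{Ve}, which are hyperelliptic, and two non-hyperelliptic ones. The latter are the Kenyon--Smillie $(2,3,4)$-curve in $\Stratum_3(3,1)$ \cite{KS} and the Vorobets $(3,5,7)$-curve in $\Stratum_4(6)$ \cite{Vo}. Costantini and Kappes \cite{CK} computed the equation of the first one. They left open whether the two curves are truly sporadic, and how to construct the second one algebraically.

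Every fixed genus $g\geq3$ contains finitely many algebraically primitive curves \cite{EFW}. Among such curves, sporadicity is thus the question whether non-hyperelliptic examples exist in arbitrarily large genus. We reduce it, for differentials with at most two zeros, to a question of linear algebra on the circumferences of the cylinders in a single direction.

\subsection*{The genus bound.}
A cusp is \emph{irreducible} if its stable curve is. Such a cusp exists whenever $\omega$ has at most two zeros. The corresponding direction has $g$ cylinders, and after scaling, their circumferences $c_1,\dots,c_g$ are a basis of $K$ over $\QQ$. Let $h_1,\dots,h_g$ be the dual basis for the trace form. We define the \emph{defect} of the cusp as the dimension of the space of rational solutions $(t_{ef})_{e\neq f}$ of
\begin{equation}\label{eq:system}
\sum_{e\neq f}\bigl(c_eh_e\,t_{ef}-c_eh_f\,t_{fe}\bigr)=0\in K,\qquad f=1,\dots,g.
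\end{equation}
A general basis of $K$ has defect zero (Remark~\ref{rem:defect}).

\begin{thm}\label{thm:genus}
There is an effectively computable absolute constant $\kappa$ with the following property. If a non-hyperelliptic algebraically primitive Teichm\"uller curve in genus $g$ has an irreducible cusp of defect $r$, then
\[g\leq e^{\kappa(r+1)}.\]
If $r=0$, then its trace field is moreover abelian over $\QQ$.
\end{thm}

\begin{cor}\label{cor:finite}
Fix $r\geq 0$, and consider the algebraically primitive Teichm\"uller curves that have an irreducible cusp of defect at most $r$.
\begin{enumerate}
\item In all genera and strata together, only finitely many of them are non-hyperelliptic.
\item For $g$ large, those in $\Stratum_g(2g-2)$, or in $\Stratum_g(a,b)$ with $a$ and $b$ odd, are generated by regular or double regular polygons.
\end{enumerate}
\end{cor}

This falls short of a classification. We have no bound for the defect that is independent of $g$, and with three or more zeros we do not know that an irreducible cusp exists. The remaining three theorems carry no hypothesis on the defect.

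\subsection*{The cusp equations.}
Write the stable curve of an irreducible cusp as $\PP^1$ with $g$ pairs of points $x_e^+,x_e^-$ identified. Here $x_e^{\pm}$ is the pole where $2\pi i\,\omega$ has residue $\pm c_e$, and we place one zero of $\omega$ at $\infty$. For $e\neq f$ put
\[R_{ef}=\frac{(x_f^+-x_e^+)(x_f^+-x_e^-)}{(x_f^--x_e^+)(x_f^--x_e^-)}.\]
Let $\oo\subset K$ be the order acting on the Jacobian by real multiplication.

\begin{thm}\label{thm:cusp}
At an irreducible cusp of an algebraically primitive Teichm\"uller curve, the number
\[\prod_{e\neq f}R_{ef}^{\Tr(\theta c_eh_e)}\,R_{fe}^{-\Tr(\theta c_eh_f)}\]
is a root of unity for every $f$ and every $\theta\in\oo$.
\end{thm}

The exponents are integers. Unlike the torsion condition on differences of zeros, these equations are nontrivial in the minimal stratum.

\subsection*{The area formula.}
Scale $(X,\omega)$ to have area one, and let $C$ be a finite unramified cover of its Teichm\"uller curve on which the monodromy at each cusp is a multitwist (see Section~\ref{sec:prelims}). At a cusp, let $A_e$ be the area of the cylinder $e$ and let $n_e>0$ be the number of times it is twisted. View the dual graph of the stable curve as an electrical network in which the edge $e$ has resistance $n_e$. Choose a zero $s$ of $\omega$. Feed a unit current into the vertex containing $s$, and withdraw $A_e/2$ at both ends of every edge $e$. Let $I_e$ be the resulting current through $e$.

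\begin{thm}\label{thm:area}
For every algebraically primitive Teichm\"uller curve and every zero $s$ of $\omega$,
\[\sum_{\text{cusps of }C}\ \sum_e n_e\bigl(A_e^2+12\,I_e^2\bigr)=\frac{6\,|\chi(C)|}{\ord_s(\omega)+1}.\]
\end{thm}

In the minimal stratum all currents vanish, and the sum of the numbers $n_eA_e^2\in K$ equals $6|\chi(C)|/(2g-1)$.

\subsection*{The Vorobets curve.}
The second question of \cite{CK} has a short answer.

\begin{thm}\label{thm:vorobets}
Apart from the unfolding of the $(3,5,7)$-triangle itself, the Vorobets Teichm\"uller curve parametrizes the completions of the affine curves
\begin{equation}\label{eq:vorobets}
9\,(x^5-5x^3y+5xy^2)+3y^3+30y^2-25y=t,
\end{equation}
where $t\in\CC$ and $t\neq-\frac{25}{18}(5\pm\sqrt5)$. If $F$ denotes the left hand side, the generating differential is $dx/F_y$.
\end{thm}

\subsection*{Structure of the paper.}
In Section~\ref{sec:prelims}, each $\theta\in\oo$ gives rise to a section of the family of Jacobians, which is torsion by a theorem of M\"oller. Section~\ref{sec:cusps} computes its limit at an irreducible cusp and proves Theorem~\ref{thm:cusp}. In Section~\ref{sec:genus}, we read the result as a condition on the slopes determined by $2g$ points of $\CC^2$, and deduce Theorem~\ref{thm:genus}. Section~\ref{sec:area} derives the area formula from the topological content of the same torsion property. Section~\ref{sec:vorobets} treats the Vorobets curve and can be read on its own.

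\subsection*{Notes and references.}
The constraints at cusps used so far are the torsion condition on the zeros \cite{Mo2} and the cross-ratio equations for real multiplication \cite{BM}. They lead to finiteness in genus three \cite{BM,BHM}. The closest results valid in unbounded genus are due to Lee. He shows that all algebraically primitive curves come from regular polygons in the hyperelliptic components of $\Stratum_g(g-1,g-1)$ for $g\geq3$ \cite{Le1} and of $\Stratum_g(2g-2)$ for $g\geq5$ \cite{Le2}. Theorem~\ref{thm:genus} is complementary, since hyperellipticity is its conclusion.

The sections of Section~\ref{sec:prelims} are known in arithmetic geometry as Chow--Heegner points, see \cite{DRS} and \cite{BD}. Bounds for linear equations in multiplicative groups have been applied to plane configurations before, for instance in \cite{SSZ}. Our proof of Theorem~\ref{thm:area} is modeled on the relation between the Calabi invariant and the Euler class for the disc \cite{Ts}, and the energy in it is of the kind studied in \cite{Zh}. The Dickson polynomial in \eqref{eq:vorobets} was suggested by the dihedral constructions of \cite{EMMW}. The degree argument in Section~\ref{sec:vorobets} follows \cite{VZ}.

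\section{Preliminaries}\label{sec:prelims}

Until the end of Section~\ref{sec:area}, the surface $(X,\omega)$ generates an algebraically primitive Teichm\"uller curve in genus $g\geq2$, and $s$ is a zero of $\omega$.

\subsection{The family and its cusps}
Let $\Gamma$ be a subgroup of finite index of the affine group with the following properties. It fixes the zeros and maps isomorphically to a torsion-free subgroup of $\PSL_2(\RR)$. Each of its parabolic elements is a multitwist, fixing all saddle connections in its direction pointwise. The elements acting trivially on the zeros and on $H_1(X,\ZZ/3)$ form such a group \cite{Iv}.

Over $C=\HH/\Gamma$ we have the family of curves $\XX=(\HH\times X)/\Gamma$. If $\omega=dx+i\,dy$, the fiber over $\tau\in\HH$ is $X$ with the complex structure for which $dx+\tau\,dy$ is holomorphic. The zero $s$ defines a section. Let $\JJ\to C$ be the family of Jacobians and $a\colon\XX\to\JJ$ the Abel--Jacobi map based at $s$. We use two theorems of M\"oller.

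\begin{thm}[{\cite[Theorem 2.7]{Mo1}, \cite[Theorem 3.1]{Mo2}}]\label{thm:moeller}
An order $\oo\subset K$ acts on $\JJ$ by self-adjoint endomorphisms, and $\theta^*\omega=\theta\omega$ for $\theta\in\oo$. The group of algebraic sections of $\JJ\to C$ is finite.
\end{thm}

The components of the stable curve at a cusp correspond to the connected components of the union of the saddle connections in its direction, and each of them contains a zero. If there is one zero, all cusps are therefore irreducible. If there are two, a saddle connection joining them gives an irreducible cusp.

Let $\alpha_e$ be the core curves at an irreducible cusp. Their span in $H_1(X,\QQ)\cong K^2$ is the image of the logarithm of the monodromy. It is nonzero, isotropic and stable under $K$, so it is a $K$-line. The $\alpha_e$ are independent because their complement is connected. Hence there are $g$ of them, the stable curve is rational, and the periods $c_e$ form a basis of $K$ after scaling $\omega$. For $\theta\in\oo$ we have
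\begin{equation}\label{eq:matrix}
\theta\alpha_e=\sum_f\theta_{fe}\,\alpha_f,\qquad \theta_{fe}=\Tr(\theta c_eh_f)\in\ZZ.
\end{equation}

\subsection{Chow--Heegner points}
Identify $\JJ$ with its dual. For $\theta\in\oo$, let $\LL_\theta$ be the pull-back of the Poincar\'e bundle under $(1,\theta)\colon\JJ\to\JJ\times_C\JJ$. This line bundle is symmetric, and its Chern class on a fiber is the alternating form $2\langle\theta\,\cdot,\cdot\rangle$ on $H_1(X,\ZZ)$. The bundle $a^*\LL_\theta$ has degree $2\Tr\theta$ on the fibers of $\XX$.

\begin{prop}\label{prop:torsion}
There is $N>0$ such that $a^*\LL_\theta^{N}$ and $\OO_{\XX}(2N\Tr(\theta)\,s)$ differ by the pull-back of a line bundle on $C$.
\end{prop}

\begin{proof}
The algebraic line bundle $a^*\LL_\theta\otimes\OO_\XX(-2\Tr(\theta)s)$ has relative degree zero, so it defines a section of $\JJ$. By Theorem~\ref{thm:moeller} this section has finite order.
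\end{proof}

\section{Irreducible cusps}\label{sec:cusps}

We express Proposition~\ref{prop:torsion} as the existence of a theta function on the Schottky cover, and let this function degenerate.

\subsection{The Schottky cover}
Let $\XX_\Delta$ be the stable family over a small disc $\Delta$ with coordinate $q$, centered at an irreducible cusp. The $e$-th node has a local equation $u_ev_e=q^{n_e}$, where $u_e$ and $v_e$ restrict to coordinates at $x_e^+$ and $x_e^-$. The fundamental group of $\XX_\Delta$ is free of rank $g$. Its universal cover $\mathcal Y$ has a tree of projective lines as central fiber, and the other fibers are Schottky covers.

Fix one line $\Lambda$ of the tree, and identify it with the normalization $\PP^1$, with coordinate $w$ and with $s$ at $\infty$. Let $\gamma_f$ be the deck transformation taking the node $x_f^-\in\Lambda$ to the node $x_f^+\in\Lambda$.

Call a meromorphic function $\Phi$ on $\mathcal Y$ \emph{tame} if its divisor is supported on the central fiber and the lifts of $s$. Let $\overline\Phi$ be the restriction of $q^{-\ord_\Lambda\Phi}\Phi$ to $\Lambda$. Denote its leading coefficients at $x_f^+$ and $x_f^-$, in the coordinates $u_f$ and $v_f$, by $[\Phi]_f^+$ and $[\Phi]_f^-$. They are multiplicative in $\Phi$.

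\begin{lem}\label{lem:node}
Let $\Phi$ be tame, and let $k$ be the order of $\overline\Phi$ at $x_f^+$. Then
\[\ord_\Lambda(\Phi\circ\gamma_f)=\ord_\Lambda\Phi+n_fk,\qquad
\ord_{x_f^-}\overline{\Phi\circ\gamma_f}=-k,\qquad
[\Phi\circ\gamma_f]_f^-=[\Phi]_f^+.\]
\end{lem}

\begin{proof}
Put $m=\ord_\Lambda\Phi$. Near the node $x_f^+$, the function $\Phi$ is a unit times $q^mu_f^k=q^{m+n_fk}v_f^{-k}$.
\end{proof}

Let $\omega_e$ be the sections of the relative dualizing sheaf with $\int_{\alpha_f}\omega_e=2\pi i\,\delta_{ef}$. Put $U_e=\exp\int\omega_e$, where we integrate from the lift of $s$ through $\Lambda$. This function is single-valued on the Schottky covers, and it is a holomorphic unit near $\Lambda$ away from the nodes.

At a node $uv=q^n$, the form $\omega_e$ is $k\,du/u$ plus the relative differential of a holomorphic function, with $k\in\{0,\pm1\}$. So $U_e$ is locally the product of $u^k$, a unit, and a function of $q$. Moving outward along the tree, we see that $U_e$ is tame. We have
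\[\ord_\Lambda U_e=0,\qquad \overline{U_e}=\frac{w-x_e^+}{w-x_e^-},\qquad U_e\circ\gamma_f=Q_{ef}(q)\,U_e.\]
For $q\neq0$, the Jacobian is the quotient of $(\CC^*)^g$ by the elements $Q_f=(Q_{ef})_e$, and $a$ is induced by $U=(U_1,\dots,U_g)$.

\subsection{The theta function}

\begin{lem}\label{lem:theta}
For $\theta\in\oo$ there are $N>0$ and, after shrinking $\Delta$, a tame function $\vartheta$ with
\begin{equation}\label{eq:law}
\vartheta\circ\gamma_f=\vartheta\cdot\prod_e\bigl(U_e\cdot(U_e\circ\gamma_f)\bigr)^{-N\theta_{fe}},\qquad f=1,\dots,g.
\end{equation}
\end{lem}

\begin{proof}
The form $2\langle\theta\,\cdot,\cdot\rangle$ vanishes on the span of the $\alpha_e$. By the Appell--Humbert theorem and \eqref{eq:matrix}, the line bundles with this Chern class on a smooth fiber of $\JJ$ are given by factors of automorphy
\[Q_f\longmapsto C_f\prod_eU_e^{-2\theta_{fe}},\qquad C_f\in\CC^*.\]
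For $C_f=\prod_eQ_{ef}^{-\theta_{fe}}$ the transformation rule is preserved by $U\mapsto U^{-1}$, so the bundle is symmetric. (For $\theta=1$ it is the rule of the square of Riemann's theta function.) This bundle thus agrees with $\LL_\theta$ up to $2$-torsion. Take $N$ even and as in Proposition~\ref{prop:torsion}. The rule \eqref{eq:law} then defines a line bundle over $q\neq0$ that is isomorphic to $\OO(2N\Tr(\theta)s)$ on every fiber.

The factors in \eqref{eq:law} are meromorphic on $\mathcal Y$ with vertical divisors. So this bundle extends to a coherent sheaf on $\XX_\Delta$, namely the sheaf of meromorphic solutions of \eqref{eq:law} that have no pole over $q\neq0$ or along $\Lambda$. Twist it by $-2N\Tr(\theta)s$. The direct image of the twist on $\Delta$ is coherent of generic rank one. A generically nonzero section of it is a solution $\vartheta$. For small $q\neq0$ it trivializes the twist on the fiber, since the degree is zero. Hence $\vartheta$ is tame.
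\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
Let $k_f^\pm$ be the order of $\overline\vartheta$ at $x_f^\pm$. We apply the three parts of Lemma~\ref{lem:node} to \eqref{eq:law}. The orders along $\Lambda$ give $n_fk_f^+=-N\theta_{ff}n_f$. The orders at $x_f^-$ give $-k_f^+=k_f^-+2N\theta_{ff}$. Thus $k_f^+=k_f^-=-N\theta_{ff}$. As $\overline\vartheta$ has no other zeros or poles in $\CC$, it is a constant multiple of
\[\prod_eP_e(w)^{-N\theta_{ee}},\qquad P_e(w)=(w-x_e^+)(w-x_e^-).\]
The leading coefficients at $x_f^-$ now give
\begin{equation}\label{eq:leading}
\prod_e\biggl(\frac{[P_e]_f^+}{[P_e]_f^-}\biggr)^{N\theta_{ee}}
=\prod_e\bigl([U_e]_f^+\,[U_e]_f^-\bigr)^{N\theta_{fe}}.
\end{equation}
For $e\neq f$, the bases on the left and on the right are
\[\frac{P_e(x_f^+)}{P_e(x_f^-)}=R_{ef},\qquad
\frac{(x_f^+-x_e^+)(x_f^--x_e^+)}{(x_f^+-x_e^-)(x_f^--x_e^-)}=R_{fe}.\]
For $e=f$, write $w-x_f^+=b^+u_f+\cdots$ and $w-x_f^-=b^-v_f+\cdots$. Both bases then equal $-b^+/b^-$, and these factors cancel. With \eqref{eq:matrix}, equation \eqref{eq:leading} says that the number in the theorem has $N$-th power one.
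\end{proof}

\begin{rem}\label{rem:defect}
After applying the embeddings $\sigma_i$ of $K$, the coefficients of \eqref{eq:system} are regular functions of the matrix $(\sigma_i(c_e))\in\mathrm{GL}_g$. At the identity matrix the system reads $t_{if}=0$. So the defect vanishes on a nonempty Zariski open set of bases of $K$.

For the irreducible cusp of the Kenyon--Smillie curve, the circumferences listed in \cite[Section 3]{CK} give defect zero. The nodes there are $(x_e,\zeta_3x_e)$ with real $x_e$ proportional to $\sin\frac{4\pi}9$, $-\sin\frac{\pi}9$, $-\sin\frac{2\pi}9$, and the law of sines confirms that all $R_{ef}$ are roots of unity.

Positive defect does occur. The Vorobets surface is built from the diagram $E_8$ \cite{Lei}. At one of its cusps, $K$ is generated by an element whose matrix \eqref{eq:matrix} is tridiagonal, with diagonal $(1,2,3,1)$ and with neighboring entries $1$. The entries $t_{21}$ and $t_{31}$ of a solution are then free and determine the others, so the defect is two.
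\end{rem}

\section{Bounding the genus}\label{sec:genus}

\subsection{Configurations with few slopes}
Let $G\subset\CC^*$ be a subgroup of rank at most $r$. By \cite[Theorem 1.1]{ESS}, an equation $b_1z_1+\dots+b_nz_n=1$ with $b_i\in\CC^*$ has at most $\exp((6n)^{3n}(nr+1))$ solutions in $G^n$ without vanishing subsum. We need this in the following form.

\begin{lem}\label{lem:ess}
There is an effective absolute constant $\kappa_0>0$ such that $B=e^{\kappa_0(r+1)}$ has the following property. Let $\phi_1,\dots,\phi_n$, with $n\leq6$, be functions on a finite nonempty set $S$ with sum zero, each taking its values in one coset of $G$ in $\CC^*$. Then there are a subset $S'$ with $|S'|\geq|S|/B$ and a partition of the indices into blocks of size at least two, such that $\phi_i/\phi_j$ is constant on $S'$ for $i,j$ in the same block.
\end{lem}

\begin{proof}
At each point of $S$, split the sum into minimal vanishing subsums. The quoted theorem bounds the number of possibilities for the partition together with the ratios inside its blocks. Take the most frequent possibility.
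\end{proof}

By a \emph{hyperbola} we mean a curve $(x-x_0)(y-y_0)=k$ in $\CC^2$ with $k\neq0$. Its \emph{center} is $(x_0,y_0)$.

\begin{prop}\label{prop:slopes}
Let $\mathcal P\subset\CC^2$ be a finite set of more than $4B^2+3$ points, any two of which span a line with slope in $G$. Then one of the following holds.
\begin{enumerate}
\item The set $\mathcal P$ lies in the union of a hyperbola and its center.
\item All but at most two points of $\mathcal P$ lie on a line $Z$. If there are two exceptions, the horizontal and vertical lines through either of them cut out the same pair of points on $Z$.
\end{enumerate}
\end{prop}

\begin{proof}
We first find a line or hyperbola $Z$ with $|\mathcal P\cap Z|>2B$. We may assume that $\mathcal P$ contains three non-collinear points $p_j=(a_j,b_j)$. For any other $p\in\mathcal P$, let $\xi_j\in G$ be the slope of the line from $p_j$ to $p$. The three lines are concurrent, so $\det(\xi_j,\ 1,\ b_j-a_j\xi_j)_j=0$. This reads
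\[\sum_{(j,k,l)\text{ cyclic}}\bigl((b_l-b_k)\,\xi_j+(a_l-a_k)\,\xi_k\xi_l\bigr)=0,\]
and all six coefficients are nonzero. Lemma~\ref{lem:ess} gives a set $S'$ of more than $4B$ points and a partition of the six terms.

If the blocks are the three pairs $\{\xi_j,\xi_k\xi_l\}$, then $\xi_3^2$ is constant on $S'$, and $S'$ lies on two lines. For any other partition, some $\xi_j$ or some $\xi_j/\xi_k$ with $j\neq k$ is constant on $S'$. In all cases, more than $2B$ points satisfy one nontrivial linear relation among $1,x,y,xy$. A horizontal or vertical line contains at most one point of $\mathcal P$, so this relation defines a hyperbola or a line of finite nonzero slope. Call it $Z$ and put $S=\mathcal P\cap Z$.

Suppose that $Z$ is a hyperbola, translated to $xy=k$. The slope between two of its points is $-k/(xx')$, so on $S$ the function $x$ takes values in one coset of $G$. Let $(a,b)\neq(0,0)$ be a point of $\mathcal P$ off $Z$. The slope $\xi$ from this point to $(x,k/x)$ satisfies
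\[\xi x^2-a\,\xi x+bx-k=0.\]
Apply Lemma~\ref{lem:ess} to the nonzero terms. It shows that one of $x,\xi,\xi x,\xi x^2$ takes the same value at three points of $Z$. But $\xi x=(k-bx)/(x-a)$ with $ab\neq k$ and $(a,b)\neq(0,0)$, so all four functions are non-constant of degree at most two. This contradiction proves (1).

Suppose that $Z$ is a line, and that $p,p'\in\mathcal P$ are not on it. The slopes $\xi,\xi'$ from $p,p'$ are functions of degree one on $Z$. Hence $1,\xi,\xi',\xi\xi'$ are linearly dependent. By Lemma~\ref{lem:ess}, one of $\xi,\xi',\xi\xi',\xi/\xi'$ takes the same value at three points, and so is constant on $Z$. It must be $\xi\xi'$ or $\xi/\xi'$. Thus the zero and the pole of $\xi$ form the same unordered pair as those of $\xi'$. They are cut out by the horizontal and the vertical line through $p$, and as an ordered pair they determine $p$. This proves (2).
\end{proof}

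\subsection{From the cusp to the surface}

\begin{lem}\label{lem:hyp}
If a M\"obius transformation $\iota$ exchanges $x_e^+$ and $x_e^-$ for all $e$, then $X$ is hyperelliptic.
\end{lem}

\begin{proof}
The map $\iota$ is an involution, and a comparison of residues shows that it negates the stable differential. The flat surface of this differential consists of the graph of saddle connections of $X$ in the direction of the cusp, with $2g$ half-infinite cylinders attached. So $\iota$ restricts to an isometry of the graph that reverses directions and exchanges the bottom and the top of each cylinder of $X$. It extends over each cylinder as a rotation by $\pi$.

The resulting holomorphic involution of $X$ has two fixed points in each of the $g$ cylinders. The two fixed points of $\iota$ lie on the graph. With $2g+2$ fixed points, the involution has a quotient of genus zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
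Let $G$ consist of the complex numbers that have a positive power in the group generated by the $R_{ef}$. A homomorphism $\nu\colon G\to\QQ$ is determined by the values $t_{ef}=\nu(R_{ef})$. By Theorem~\ref{thm:cusp} and the non-degeneracy of the trace form, these values solve \eqref{eq:system}. Hence $G$ has rank at most $r$.

Let $\mathcal P\subset\CC^2$ consist of the $2g$ points $(x_e^+,x_e^-)$ and $(x_e^-,x_e^+)$. It avoids the diagonal and is symmetric about it. The slope between two points with the same index is $-1\in G$. The other slopes lie in $G$ because
\[\biggl(\frac{x_e^+-x_f^+}{x_e^--x_f^-}\biggr)^2=R_{ef}R_{fe},\qquad
\biggl(\frac{x_e^--x_f^+}{x_e^+-x_f^-}\biggr)^2=\frac{R_{ef}}{R_{fe}}.\]

Assume that $2g>4B^2+3$, and let $Z$ be the curve given by Proposition~\ref{prop:slopes}. It is the graph of a M\"obius transformation. It shares at least $2g-4\geq3$ points with its mirror image, so it is symmetric about the diagonal. We claim that $\mathcal P\subset Z$.

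If $Z$ is a hyperbola, its center is on the diagonal and hence not in $\mathcal P$. If $Z$ is a line, it is not the diagonal, so it is $x+y=0$ after a translation of $w$. An exceptional point $(a,b)$ would come with a second one $(b,a)$. Proposition~\ref{prop:slopes} would give $\{a,-b\}=\{b,-a\}$, which forces $a=b$. This is impossible, and the claim follows.

By Lemma~\ref{lem:hyp}, the surface $X$ is then hyperelliptic. A non-hyperelliptic curve therefore satisfies $2g\leq4B^2+3$, which is the required bound.

Now let $r=0$, so that all slopes are roots of unity. If $\mathcal P$ were collinear, Lemma~\ref{lem:hyp} would apply, so it is not. Normalize $w$ by $x_1^+=1$ and $x_1^-=0$. A point of $\mathcal P$ off the line $x+y=1$ is the intersection of two distinct lines through $(1,0)$ and $(0,1)$. Its coordinates thus lie in the field $\QQ^{\mathrm{ab}}$ generated by all roots of unity. Joining one such point to the points of $\mathcal P$ on $x+y=1$, we find that all $x_e^\pm$ lie in $\QQ^{\mathrm{ab}}$.

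If $z$ is another zero of the stable differential, then $(z-x_1^+)/(z-x_1^-)$ is a root of unity. Indeed it is a coordinate of the limit in $(\CC^*)^g$ of a section of $\JJ$, and this section is torsion by Theorem~\ref{thm:moeller}. So all zeros and poles of the stable differential are defined over $\QQ^{\mathrm{ab}}$. The same then holds for the ratios of its residues, which generate $K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Part (1) follows from Theorem~\ref{thm:genus} and the finiteness in each genus $g\geq3$ \cite{EFW}. In part (2), the surface is hyperelliptic by Theorem~\ref{thm:genus}. A zero fixed by the hyperelliptic involution has even order, so two zeros of odd order are exchanged. The surface thus lies in a hyperelliptic component, and the theorems of Lee \cite{Le1,Le2} quoted in the introduction apply.
\end{proof}

\section{The area formula}\label{sec:area}

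Let $\beta=dx\wedge dy$ be the area form of $X$, of total mass one. Let $\widehat X$ be the surface with boundary obtained by replacing each zero with its circle of directions. The group $\Gamma$ acts smoothly on $\widehat X$ and preserves $\beta$.

\subsection{An invariant primitive}

\begin{lem}\label{lem:flux}
There is a smooth $1$-form $\lambda$ on $\widehat X$ with $d\lambda=\beta$ such that $\varphi^*\lambda-\lambda$ is exact for all $\varphi\in\Gamma$. Its integral is $1$ over the boundary circle at $s$ and $0$ over the other boundary circles.
\end{lem}

\begin{proof}
As $C$ is homotopy equivalent to a graph, the kernel of the restriction from $H^2(\JJ,\RR)$ to a fiber is $H^1(C,H^1(X,\RR))$. Inversion acts on this kernel by $-1$. So a class fixed by inversion is determined by its restriction to a fiber.

The classes $[dx]$ and $[dy]$ are linear forms on $H_1(X,\RR)$. Their wedge product is invariant under $\Gamma$ and under inversion, and it defines a closed form $\eta$ on $\JJ$. On a fiber, $\eta$ is proportional to $\langle\varepsilon\,\cdot,\cdot\rangle$, where $\varepsilon\in K\otimes\RR$ is the idempotent of the identity embedding. Hence $[\eta]$ is a real linear combination of the classes $c_1(\LL_\theta)$. By Proposition~\ref{prop:torsion}, the form $a^*\eta$ has a primitive $\gamma$ on $\XX\smallsetminus s$.

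The form $dx+\tau\,dy$ is holomorphic on the fiber over $\tau$. So the coordinates $[dx]$ and $[dy]$ of $a(\tau,p)$ are $\int_s^pdx$ and $\int_s^pdy$. It follows that, away from the zeros, $a^*\eta$ lifts to the pull-back of $\beta$ to $\HH\times X$. The restrictions $\gamma_\tau$ of $\gamma$ to the fibers are thus primitives of $\beta$ that differ by exact forms on the complement of the zeros. They satisfy $\varphi^*\gamma_{\varphi\tau}=\gamma_\tau$.

Fix $\tau$, and take for $\lambda$ a primitive of $\beta$ that is smooth on $\widehat X$ and differs from $\gamma_\tau$ by an exact form in the interior. The integrals of $\lambda$ at the zeros other than $s$ vanish, since $\gamma_\tau$ is smooth there. Stokes' theorem gives the integral at $s$.
\end{proof}

Define functions $F_\varphi$ on $\widehat X$ by $dF_\varphi=\varphi^*\lambda-\lambda$ and $\int F_\varphi\,\beta=0$. They satisfy $F_{\varphi\psi}=F_\varphi\circ\psi+F_\psi$. Let $\widetilde\Gamma$ be the group of lifts of elements of $\Gamma$ to the universal cover of the boundary circle at $s$. For a point $p$ of this cover, put
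\[H(\tilde\varphi)=\int_p^{\tilde\varphi(p)}\lambda-F_\varphi(p).\]
The derivative with respect to $p$ vanishes. By the cocycle rule, $H\colon\widetilde\Gamma\to\RR$ is therefore a homomorphism. It takes the value $\pm1$ on a generator of the deck group.

\subsection{Multitwists}

\begin{lem}\label{lem:twist}
Let $\varphi\in\Gamma$ be a multitwist with derivative $\left(\begin{smallmatrix}1&\mu\\0&1\end{smallmatrix}\right)$, $\mu>0$, after a rotation of $\omega$. Let $\tilde\varphi$ be its lift fixing the horizontal directions. Then
\[H(\tilde\varphi)=\sum_en_e\bigl(A_e^2/12+I_e^2\bigr).\]
\end{lem}

\begin{proof}
The map $\varphi$ fixes the horizontal saddle connections pointwise and preserves the boundary arcs between their endpoints. So $F=F_\varphi$ has a constant value $F_v$ on the saddle connections belonging to a vertex $v$ of the dual graph.

Write the cylinder $e$ as $\RR/c\ZZ\times[-h/2,h/2]$, so that $\mu h=n_ec$. Let $e^-$ and $e^+$ be its bottom and top vertices, and let $J_e$ be the integral of $\lambda$ over the circle $y=0$. The integral over the circle at height $y$ is then $J_e-cy$.

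Apply Stokes' theorem to the triangle spanned by the vertical segment from the bottom to $(x,y)$ and by its image under $\varphi$. It shows that $F(x,y)-F_{e^-}$ is the sum of $\mu(y+h/2)^2/2$ and the integral of $\lambda$ over the horizontal segment of length $\mu(y+h/2)$ starting at $(x,y)$. The mean of $F$ over the circle at height $y$ is thus
\[F_{e^-}+\frac\mu2\Bigl(\frac{h^2}4-y^2\Bigr)+\frac{\mu J_e}{c}\Bigl(y+\frac h2\Bigr).\]
Evaluating at the top and integrating over the cylinder, we get
\begin{equation}\label{eq:ohm}
F_{e^+}-F_{e^-}=n_eJ_e,\qquad
\int_eF\,\beta=\frac{A_e}2(F_{e^-}+F_{e^+})+\frac{n_eA_e^2}{12}.
\end{equation}

Let $M_v$ be the total area of the half-cylinders adjacent to $v$, and let $v_0$ be the vertex containing $s$. Stokes' theorem on the union of these half-cylinders gives
\begin{equation}\label{eq:kirchhoff}
M_v=\delta_{v,v_0}+\sum_{e^+=v}J_e-\sum_{e^-=v}J_e.
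\end{equation}
This and the first equation in \eqref{eq:ohm} are Kirchhoff's laws, so $J_e=I_e$. Summing the second equation over $e$ and inserting \eqref{eq:kirchhoff}, we obtain
\[0=\sum_vM_vF_v+\sum_e\frac{n_eA_e^2}{12}
=F_{v_0}+\sum_en_eI_e^2+\sum_e\frac{n_eA_e^2}{12}.\]
Finally $H(\tilde\varphi)=-F_{v_0}$, as one sees by taking for $p$ a horizontal direction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
The group $\Gamma=\pi_1(C)$ has a relation $\prod_i[\psi_i,\psi_i']\prod_j\varphi_j=1$, where the $\varphi_j$ generate the cusp groups and twist in the sense of Lemma~\ref{lem:twist}. Lift the $\varphi_j$ as in that lemma, and lift the other elements arbitrarily.

The universal cover of the circle at $s$ is also the universal cover of $\PP^1(\RR)$, and $\Gamma$ acts through its derivative. A uniformizing representation has relative Euler number $\pm\chi(C)$ \cite{Go}. So the lifted product is the translation by the angle $\pm\pi\chi(C)$. The deck group is generated by the translation by $2\pi(\ord_s\omega+1)$. Since $H$ kills commutators,
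\[\Bigl|\sum_jH(\tilde\varphi_j)\Bigr|=\frac{|\chi(C)|}{2(\ord_s\omega+1)}.\]
By Lemma~\ref{lem:twist} all terms are positive, and the formula follows.
\end{proof}

\begin{rem}
Both sides are multiplicative in covers, so we can test the formula on the Kenyon--Smillie curve itself. There $\chi=-8/9$ and all $n_e=1$. The sum of the $A_e^2$ is $5/9$ at the irreducible cusp and $1/3$ at the reducible one. Each of the three edges joining the two components carries the current $1/9$ for the triple zero and $2/9$ for the simple zero. The left hand side is $4/3$ and $8/3$ respectively, as predicted.
\end{rem}

\section{Equation of the Vorobets curve}\label{sec:vorobets}

We show that \eqref{eq:vorobets} has only two singular members. A count of degrees then identifies the family.

\subsection{Singular fibers}

\begin{lem}\label{lem:crit}
The polynomial $F$ has eight critical points, all non-degenerate. Its critical values are the two numbers $t_\pm=-\frac{25}{18}(5\pm\sqrt5)$.
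\end{lem}

\begin{proof}
The locus $F_x=45(x^4-3x^2y+y^2)=0$ consists of the two parabolas $(x,y)=(\phi w,w^2)$ with $\phi^2+\phi=1$. They meet only at the origin, where $F_y\neq0$. On both, $F$ restricts to
\[p(w)=3w^6+18w^5+30w^4-25w^2.\]
So the critical points correspond to the nonzero roots of $p'$, each taken on both parabolas. For the two roots $\rho$ of $\rho^2-5\rho+5$, put $D_\rho=w^2+\rho w+\frac53(\rho-2)$. Then
\[p'=18\,w\prod_\rho D_\rho,\qquad p\equiv-\tfrac{25}{9}\rho\pmod{D_\rho}.\]
Each $D_\rho$ has two distinct nonzero roots, which gives eight points with the stated values. For the weights $3$ and $5$ on $x$ and $y$, the leading part of $F$ is $9x^5+3y^3$. So there are $4\cdot2=8$ critical points counted with multiplicity, and all are simple.
\end{proof}

\subsection{Identification of the family}

\begin{proof}[Proof of Theorem~\ref{thm:vorobets}]
Give $(a,b,x,y)$ the weights $(1,1,3,5)$. The homogeneous equation
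\[9(x^5-5ax^3y+5a^2xy^2)+3y^3+30a^5y^2-25a^{10}y=t_+a^{15}+b^{15}\]
defines a family over the line $\PP^1$ with coordinates $(a:b)$. For $a=1$ it is \eqref{eq:vorobets} with $t=t_++b^{15}$. In $\PP(1,3,5)$, each fiber is completed by one smooth point to an irreducible curve of arithmetic genus four. By Lemma~\ref{lem:crit}, the singular fibers are nodal. They lie over $b=0$ and over $b^{15}=(t_--t_+)a^{15}$. Calling this set of $16$ points $S$, we have $\deg\Omega^1_{\PP^1}(\log S)=14$.

By adjunction, the stable differentials on each fiber have the basis $\omega,x\omega,y\omega,x^2\omega$, where $\omega$ is $dx$ divided by the $y$-derivative of the equation. These forms have weights $-7,-4,-2,-1$. The direct image of the relative dualizing sheaf is therefore
\[\mathcal V=\OO(7)\oplus\OO(4)\oplus\OO(2)\oplus\OO(1),\]
and $\omega$ spans its unique line subbundle $\LL$ of degree $7$.

The logarithmic Higgs bundle $\mathcal V\oplus\mathcal V^\vee$ of the family is polystable of degree zero, and its direct summands correspond to local subsystems \cite{Si}. As $\deg\LL>0$, the Higgs field does not vanish on $\LL$. It maps $\LL$ into $\LL'\otimes\Omega^1(\log S)$ for a line subbundle $\LL'\subset\mathcal V^\vee$, and $\deg\LL'\geq7-14$. The Higgs subbundle $\LL\oplus\LL'$ has degree at least zero. Hence it has degree zero and is a direct summand, and $\LL\to\LL'\otimes\Omega^1(\log S)$ is an isomorphism.

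We have found an irreducible local subsystem of rank two that is maximal Higgs. The $(1,0)$-part of its complex conjugate also has degree $7$ and so equals $\LL$. The subsystem is therefore real. By \cite[Theorem 5.3]{Mo1}, a family with such a subsystem is a finite unramified cover of a Teichm\"uller curve. The generating differential spans a subbundle of degree $7$, so it is $\omega$.

The fiber over $(0:1)$ is $9x^5+3y^3=1$. Via $z=9x^5$ it is a cyclic cover of $\PP^1$ of degree $15$, and $\omega$ is proportional to
\[z^{-4/5}(1-z)^{-2/3}\,dz.\]
This is the Schwarz--Christoffel differential of the triangle with angles $\frac\pi5,\frac\pi3,\frac{7\pi}{15}$. The fiber is thus the unfolding of that triangle, and the Teichm\"uller curve is the one of Vorobets.
\end{proof}

\end{document}
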